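\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Continuation of Dirichlet series and twisted zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real polynomial in $p$ variables, positive and tending to
infinity. Since Mellin and Mahler, ever weaker sufficient conditions
have been given for $\sum_k f(k)^{-s}$ to have a meromorphic
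continuation. We prove conditions that are also necessary. The series
continues after every affine substitution if and only if $f$ is
hypoelliptic. In particular, the most general continuation theorem in
the literature, due to Essouabri, is false as stated. We prove it for
polynomials with algebraic coefficients. We then show that the family
of sums of $f^{-s}$ over the translates of a lattice continues for
almost all lattices or for almost none, according as a star body
attached to $f$ has finite or infinite volume. For $p=2$ the volume is
finite exactly when $\int^\infty|\varphi''|(\im\varphi)^{-2}\,dx$
converges for every branch $y=\varphi(x)$ of $f=0$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Our aim is to find out for which polynomials $f$ the Dirichlet
series
\begin{equation}\label{DefZeta}
\zeta(s;f,g):=\sum_{k\in\N_0^p}g(k)f(k)^{-s}\qquad(\re(s)\gg0)
\end{equation}
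extends meromorphically to $\C$. Here $\N_0=\{0,1,2,\dots\}$, and $f$ and
$g$ are real polynomials in $p\ge2$ variables. We always assume that $f$
is positive and tends to infinity on the real region in which we sum. By
the Tarski--Seidenberg theorem $f$ then grows at least like a positive
power of $|x|$, so the series has a half-plane of convergence.

The question goes back to Mellin \cite{16}, who treated polynomials with
positive coefficients. Mahler \cite{13} obtained the continuation for
elliptic polynomials, Sargos \cite{19} for non-degenerate ones, and
Lichtin \cite{12} for hypoelliptic ones, that is, when
$\partial^Lf/f\to0$ at infinity for all multi-indices $L\ne0$. Work on
special values, such as that of Shintani \cite{21}, Cassou-Nogu\`es
\cite{3}, de Crisenoy \cite{4}, and Friedman and Pereira \cite{7}, starts
from a continuation of this kind. All these classes are contained in the
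one introduced by Essouabri \cite{6} under the name $H_0S$.
\vskip.25cm
\noindent{\bf Essouabri's Hypothesis.} On the octant $[0,\infty)^p$ the
polynomial $f$ is positive and tends to infinity, and all the quotients
$\partial^Lf/f$ are bounded.
\vskip.25cm
\noindent The main theorem of \cite{6} asserts that $\zeta(s;f,g)$ is then
meromorphic on $\C$, and the hypothesis has been regarded as probably
optimal \cite{4}, \cite{6}.\footnote{\ In those papers the sums run over
$k_i\ge1$ and the octant is translated accordingly.}

A simple example shows that the hypothesis is not sufficient. For
$1<\alpha<2$ put
$$
D_\alpha(s):=\sum_{m,n\ge1}\Big(m\big(1+(n-\alpha m)^2\big)\Big)^{-s}
\qquad(s>1).
$$
The polynomial, which for $\alpha=1$ is Essouabri's own example, satisfies
his hypothesis on $[\frac12,\infty)^2$. The terms with $n\le0$ would add a
series converging for $s>\frac23$. Hence, as $s$ decreases to $1$,
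$(s-1)D_\alpha(s)$ tends to the mean value over $m$ of
$$
\sum_{n\in\Z}\frac1{1+(n-\alpha m)^2}
=\pi\sum_{k\in\Z}\exp(-2\pi|k|)\,\e(k\alpha m)
\qquad\big(\e(z):=\exp(2\pi iz)\big).
$$
This mean equals $\pi$ if $\alpha$ is irrational, and exceeds $\pi$ if
$\alpha$ is rational. So for each $j\ge1$ the open set of $\alpha$ such that
$(s-1)D_\alpha(s)>\pi+\sqrt{s-1}$ for some $s\in(1,1+\frac1j)$ contains the
rationals. By Baire's theorem some irrational $\alpha$ lies in all these
sets. Then $(s-1)D_\alpha(s)-\pi$ tends to $0$ without being $O(s-1)$, and
$D_\alpha$ is not meromorphic at $s=1$.

Our first theorem says that continuation fails, after a change of
variables, for \emph{every} polynomial outside Lichtin's class. Let
$C\subset\R^p$ be an open convex cone, possibly all of $\R^p$, on which $f$
is positive and tends to infinity. Call $f$ \emph{hypoelliptic in the
direction} of a unit vector $\eta\in C$ if $\partial^Lf(y)/f(y)\to0$ for all
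$L\neq0$ as $|y|\to\infty$ and $y/|y|\to\eta$. Let $\mathcal T$ be the set of
invertible affine maps $T(z)=Az+a$ such that $a$ and the columns of $A$
lie in $C$.

\begin{theorem}\label{All}
The series $\zeta(s;f\circ T,1)$ extends meromorphically to $\C$ for every
$T\in\mathcal T$ if and only if $f$ is hypoelliptic in every direction of
$C$.

More precisely, suppose $f$ is not hypoelliptic in the direction $\eta$.
Then for all $T\in\mathcal T$ with $A^{-1}\eta\in(0,\infty)^p$, apart from a
meagre set, $\zeta(s;f\circ T,1)$ has no analytic continuation along any
path to any point with $\re(s)\le0$.
\end{theorem}

\noindent For these series there are thus no special values at
$s=0,-1,-2,\dots$ at all.

Any proof of continuation under Essouabri's Hypothesis must therefore use
the arithmetic of the coefficients. We supply such a proof in the case
needed in number theory. As in \cite{7}, write $f_a(x):=f(x+a)$.

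\begin{theorem}\label{Algebraic}
Suppose $f$ has real algebraic coefficients and satisfies Essouabri's
Hypothesis. There is an integer $q\ge1$ such that, for every $g$, the
function $\sin^p(\pi qs)\,\zeta(s;f_a,g_a)$ is entire in $s$, with values
in the $C^\infty$ functions of $a\in[0,1]^p$.
\end{theorem}

A meagre set can have full measure, so Theorem \ref{All} leaves open what
happens for a lattice chosen at random. Let now $f$ be positive and tend
to infinity on $\R^p$. For a lattice $\Lambda\subset\R^p$ and
$a,\xi\in\R^p$, define a series and a twisted zeta integral by
$$
\zeta_\Lambda(s,a):=\sum_{x\in\Lambda}f(x+a)^{-s},\qquad
Z(s,\xi):=\int_{\R^p}f(x)^{-s}\,\e(-\xi\cdot x)\,dx .
$$
The former is a sum of $2^p$ series of type \eqref{DefZeta}. For large
real $s$ let
$$
d_s(\xi):=\sup\big\{h\ge0\ \big|\ Z(s,\lambda\xi)=O\big(\exp(-2\pi
h\lambda)\big)\text{ as }\lambda\to+\infty\big\}.
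$$
This function is even and positively homogeneous of degree one, so it
defines a star body $\K_s:=\{\xi\in\R^p\mid d_s(\xi)\le1\}$. ``Almost every
lattice'' will refer to Lebesgue measure on the space of bases.

\begin{theorem}\label{AlmostAll}
Let $f$ be any polynomial that is positive and tends to infinity on
$\R^p$. Then exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item The volume of $\K_s$ is finite for almost all large $s$. For almost
every lattice $\Lambda$, the series $\zeta_\Lambda(s,a)$ is meromorphic on
$\C$ for all $a$. Moreover
$$
\zeta_\Lambda(s,a)-Z(s,0)/\mathrm{vol}(\R^p/\Lambda)
$$
is entire with values in $C^\infty(\R^p/\Lambda)$, and vanishes at
$s=0,-1,-2,\dots$\,.
\item The volume of $\K_s$ is infinite for almost all large $s$. For
almost every lattice $\Lambda$, the map $s\mapsto\zeta_\Lambda(s,\cdot)$ has
no meromorphic continuation to $\C$, even with values in
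$L^1(\R^p/\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{Coro}\label{Plane}
Let $p=2$, and choose linear coordinates in which $y^{\deg f}$ occurs in
$f(x,y)$. Then {\rm(a)} holds if and only if
\begin{equation}\label{Branch}
\int\frac{|\varphi''(x)|}{\big(\im\varphi(x)\big)^2}\,dx
\end{equation}
converges at infinity for every branch $y=\varphi(x)$ of the curve $f=0$
over $x\gg0$ or $x\ll0$.
\end{Coro}

\noindent For instance, take $f=1+x^2+y^{2m}(x^{2n+2}+y^{2n+2})$ with
$m,n\ge1$. Its branches have non-real slope or satisfy $y\sim c|x|^{-n/m}$
with $c^{2m}=-1$. So (a) holds exactly when $n<m$, although $\partial_yf/f$
is never bounded. Thus Essouabri's condition is too weak for all
lattices, and needlessly strong for almost all. Note that (b), unlike
Theorem \ref{All}, concerns the family of all translates. We do not prove
that an individual translate fails to continue in that case.

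One cannot hope for an effective criterion that covers every polynomial
on the single lattice $\Z^p$, even for continuation to a half-plane.

\begin{Proposition}\label{Undecidable}
There are polynomials $f$ with integer coefficients, positive and tending
to infinity on the octant, for which $\re(s)=1$ is a natural boundary of
$\zeta(s;f,1)$. No algorithm decides, for integer polynomials positive and
tending to infinity on the octant, whether $\zeta(s;f,1)$ extends
meromorphically to $\re(s)>\frac12$.
\end{Proposition}

Our starting point is the idea of Friedman and Pereira \cite{7} of
studying all the shifts $f_a$ together and integrating over $a$. Their
Raabe formula identifies the constant Fourier coefficient in $a$ with a
zeta integral. We use all the Fourier coefficients, as Kendall \cite{11}
did for lattice points in ovals. That small divisors can obstruct the
continuation of a Dirichlet series was known to Hardy and Littlewood
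\cite{8}. In \S2 we prove Theorem \ref{All} and Proposition
\ref{Undecidable}. In \S3 we deduce Theorems \ref{Algebraic} and
\ref{AlmostAll} from two propositions on twisted zeta integrals. These are
proved in \S4, together with Corollary \ref{Plane}.

\section{Dirichlet series without continuation}

\noindent If $f$ is hypoelliptic in every direction of $C$, then each
$f\circ T$ is hypoelliptic on a neighborhood of the octant, and Lichtin's
theorem \cite{12} gives the continuation.\footnote{\ Here is the reason.
By Tarski--Seidenberg, $\partial^Lf/f=O(|x|^{-c|L|})$ there for some $c>0$.
The remainders in the Euler--MacLaurin formula are therefore holomorphic
in ever larger half-planes, while the main terms are zeta integrals over
faces of the octant, to which Proposition \ref{Continuation} applies.} So
only the second assertion of Theorem \ref{All} needs proof. We shall
average the series over $T$ in such a way that only the values of $f$ near
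one distant point survive.

\begin{proof}[Proof of Theorem \ref{All}]
Write $T(z)=A(z+\alpha)$, let $B$ be the inverse of the transpose
$A^{\mathsf t}$, and use $(B,\alpha)$ as coordinates. Suppose that the $T$ with
$B^{\mathsf t}\eta\in(0,\infty)^p$ for which a continuation exists do not form
a meagre set.

Each such continuation can be carried out along a finite chain of discs
with rational centers and radii, starting far to the right and ending in
$\re(s)<0$, on which the function elements are bounded by an integer. Fix
the chain and the bound, and let $T$ range over a small closed ball. By
Montel's theorem, the $T$ admitting such a continuation form a closed set.
Countably many of these sets cover a non-meagre set, so one of them has
an interior point. We obtain open balls $\mathfrak B$ and $\mathfrak A$, and a
single chain, along which $\zeta(s;f\circ T,1)$ continues and is uniformly
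bounded for $(B,\alpha)\in\mathfrak B\times\mathfrak A$. By Vitali's theorem the
continuation is continuous in $(B,\alpha)$.

Choose $\rho>0$ so that the chain lies in $\re(s)>-\rho$, and an integer
$r>2(\rho\deg f+p)$. For $m\in\Z^p$, $w\in C_c^\infty(\mathfrak B)$ and
$\psi\in C_c^\infty(\mathfrak A)$, put
\begin{align*}
\Psi(z)&:=\sum_{k\in\N_0^p}\psi(z-k),\qquad\quad
\kappa(x):=\int w(B)\,\e(-Bm\cdot x)\,dB,\\
W_y(x)&:=\int w(B)\,\Psi(B^{\mathsf t}x)\,\e\big(Bm\cdot(y-x)\big)\,dB .
\end{align*}
Unfolding the sum over $k$ gives, for $\re(s)\gg0$,
\begin{multline}\label{Unfold}
\iint w(B)\psi(\alpha)\,\e(Bm\cdot y-m\cdot\alpha)\,\zeta(s;f\circ T,1)\,
\frac{d\alpha\,dB}{|\det B|}\\
=\int_{\R^p}W_y(x)\,|f(x)|^{-s}\,dx .
\end{multline}

\begin{lemma}\label{Packet}
For every sufficiently large primitive $m\in\Z^p$ there is a $\psi$ such
that, for each $w$,
$$
W_y(x)=\kappa(x-y)+O\big((1+|x|)^{-r/2}\big),
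$$
uniformly for $x\in\R^p$ and for large $y$ with $y/|y|$ near $\eta$.
\end{lemma}

\begin{proof}
We may assume that $m_1$ is the coordinate of $m$ of largest absolute
value. Take a function in $C_c^\infty(\mathfrak A)$ of integral $1$, and convolve
it $r$ times with the uniform probability measure on the segment from $0$
to $(1/m_1,0,\dots,0)$. For large $m$ the result $\psi$ is supported in
$\mathfrak A$. Its Fourier transform $\widehat\psi(n)$ vanishes to order $r$ on
the hyperplanes $n_1=jm_1$, where $j$ is a non-zero integer.

Suppose first that $|x|\ge|y|^2$. By the vanishing on $n_1=m_1$, the
function $\psi(z)\e(-m\cdot z)$ is the $r$-th $z_1$-derivative of a function
of compact support. Hence $\Psi(z)\e(-m\cdot z)$ is the $r$-th
$z_1$-derivative of a bounded function. Integrating by parts $r$ times,
moving the first column of $B$ in the direction of $x$, we get
$W_y(x)=O\big((|y|/|x|)^r\big)=O(|x|^{-r/2})$. The Schwartz function
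$\kappa(x-y)$ satisfies the same bound.

For $|x|\le|y|^2$ it is enough to show that $W_y(x)-\kappa(x-y)$ is
\emph{negligible}, meaning $O(|y|^{-N})$ for all $N$. Take a closed
circular cone $C'$ with axis $\eta$, so narrow that
$B^{\mathsf t}x\in(0,\infty)^p$ for all non-zero $x\in C'$ and all $B$ in the
support of $w$. There is a $c$ such that, for $|x|\ge c$, we have
$\Psi(B^{\mathsf t}x)=0$ if $x\in-C'$, and
\begin{equation}\label{Periodic}
\Psi(B^{\mathsf t}x)=\sum_{n\in\Z^p}\widehat\psi(n)\,\e(Bn\cdot x)
\qquad\text{if }x\in C'.
\end{equation}
If $|x|\le c$, integration by parts in $B$ shows that $W_y(x)$ is
negligible. If $x\notin\pm C'$, choose a unit vector $v\perp x$ with
$|v\cdot y|\gg|y|$. Moving $B$ in the direction $vm^{\mathsf t}$ leaves
$B^{\mathsf t}x$ fixed, and changes $Bm\cdot(y-x)$ at the rate $|m|^2\,v\cdot y$.
So $W_y(x)$ is again negligible. In these cases, and for $x\in-C'$,
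$\kappa(x-y)$ is negligible as well.

In the remaining case we insert \eqref{Periodic}. The term $n=0$ gives
$\kappa(x-y)$. The other $n$ parallel to $m$ are integer multiples of $m$,
and have $\widehat\psi(n)=0$. Any other $n$ contributes $\widehat\psi(n)$
times the value of a fixed Schwartz function at the matrix
$x(n-m)^{\mathsf t}+ym^{\mathsf t}$. Apply this matrix to a unit vector
orthogonal to $n-m$ in the plane of $m$ and $n$. This shows that its norm
is at least $|y|\,|m\wedge n|/|n-m|\ge|y|/|n-m|$. As $\widehat\psi$
decreases rapidly, the sum of these terms is negligible.
\end{proof}

Since $f$ is bounded below on the support of $W_y$, the lemma shows that
the right side of \eqref{Unfold} is holomorphic in $\re(s)>-\rho$. The left
side continues along our chain, and is bounded there independently of
$y$. Fix a non-real $s$ in the last disc, so that $\re(s)<0$. Using the
lemma once more, we conclude that
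\begin{equation}\label{Bounded}
\int_{\R^p}\kappa(x)\,|f(x+y)|^{-s}\,dx=O(1)
\qquad(|y|\to\infty,\ y/|y|\to\eta).
\end{equation}

We now localize $f$ at infinity, in the manner of H\"ormander
\cite[\S10.2]{9}. By assumption there are $L\ne0$ and $y_j\to\infty$, with
directions tending to $\eta$, such that $|\partial^Lf(y_j)|\gg f(y_j)$. Let
$c_j$ be the sum of the absolute values of the coefficients of
$f(\cdot+y_j)$. Then $c_j\ge f(y_j)\to\infty$, and along a subsequence
$f(\cdot+y_j)/c_j$ tends to a non-constant polynomial $P\ge0$. As
$|c_j^{-s}|\to\infty$, \eqref{Bounded} and dominated convergence give
$\int\kappa P^{-s}\,dx=0$.

The function $\kappa$ is the Fourier transform of the push-forward of $w$
under the submersion $B\mapsto Bm$, and this push-forward is an arbitrary
test function on $\mathfrak Bm$. So the Fourier transform of the tempered
function $P^{-s}$ vanishes on $\mathfrak Bm$ for all large primitive $m$. These
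open sets cover the complement of a ball. Indeed, if $B_0$ is the center
of $\mathfrak B$ and $\epsilon$ is small, then $\xi\in\mathfrak Bm$ whenever
$|m-B_0^{-1}\xi|<\epsilon|\xi|$. For large $\xi$ the usual M\"obius count
provides a primitive $m$ with this property.

Thus $P^{-s}$ has compactly supported Fourier transform, and so extends to
an entire function $U$ on $\C^p$. On a real line where $P$ is not constant
we have $PU'=-sP'U$, and this persists on the complexified line. At a
complex zero of $P$ of multiplicity $\nu$, the order of $U$ would be the
non-real number $-s\nu$. This contradiction proves the theorem.
\end{proof}

The next proof exploits the vertical rows of poles of series over linear
recurrences, as in \cite{17}.

\begin{proof}[Proof of Proposition \ref{Undecidable}]
Given $P\in\Z[w_1,\dots,w_n]$, use the $p=n+5$ variables
$x_1,y_1,x_2,y_2,z,w$, and let $H$ be $1$ plus their sum. Put
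\begin{align*}
E&:=(x_1^2-2y_1^2-1)^2+(x_2^2-3y_2^2-1)^2+P(w)^2,\\
f&:=(1+x_1+x_2+z)(1+w_1+\dots+w_n)^{2p}+H^{2p}E .
\end{align*}
Then $f$ is positive and tends to infinity on the octant. The terms of
$\zeta(s;f,1)$ with $E\ne0$ converge for $\re(s)>\frac12$. The others add up
to
$$
D(s)\sum_{P(w)=0}(1+w_1+\dots+w_n)^{-2ps},\qquad
\Gamma(s)D(s)=\int_0^\infty\frac{\theta_1(t)\theta_2(t)}{\exp(t)-1}\,t^{s-1}dt .
$$
Here $\theta_j(t):=\sum_{k\ge0}\exp(-t\cosh k\ell_j)$, with
$\ell_1=\log(3+2\sqrt2)$ and $\ell_2=\log(2+\sqrt3)$. The sum over $w$
converges for $\re(s)>\frac12$, and vanishes identically exactly when $P$
has no zero in $\N_0^n$. This last property is undecidable \cite{15}, so it
remains to show that $\re(s)=1$ is a natural boundary of $D$.

Replacing $\cosh k\ell_j$ by $\frac12\exp(k\ell_j)$ changes $\theta_j$ by
$O(t)$. Mellin inversion then gives, as $t\to0$,
$$
\ell_j\,\theta_j(t)=-\log t+\text{const.}+\sum_{k\ne0}
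\Gamma(2\pi ik/\ell_j)\,(t/2)^{-2\pi ik/\ell_j}+O(t^{1/2}).
$$
Up to a function meromorphic in $\re(s)>\frac12$, $\Gamma(s)D(s)$ is therefore
$$
\sum_{k_1,k_2\neq0}\frac{c_{k_1,k_2}}{s-1-2\pi i(k_1/\ell_1+k_2/\ell_2)},
$$
with non-zero, absolutely summable coefficients. As $\ell_1/\ell_2$ is
irrational, the poles of the summands are distinct and dense on
$\re(s)=1$. By dominated convergence, the sum is unbounded as $s$
approaches any one of them horizontally.
\end{proof}

\section{Dirichlet series and twisted zeta integrals}

\noindent Let $X$ be the octant or $\R^p$, let $f$ be positive and tend to
infinity on $X$, and let $\F\subset\R$ be the field generated by its
coefficients. For a monomial $g$ we extend the notation of \S1 by
$$
Z(s,\xi):=\int_Xg(x)f(x)^{-s}\,\e(-\xi\cdot x)\,dx\qquad(\re(s)\gg0).
$$
The two facts we need about these integrals are proved in \S4. In the
first one $p=1$ is allowed.

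\begin{Proposition}\label{Continuation}
\begin{enumerate}[\rm(1)]
\item There is an integer $q\ge1$, independent of $g$ and $\xi\in\R^p$,
such that $b(s)Z(s,\xi)$ is entire, where $b(s):=\sin^p(\pi qs)$.
\item There is a finite set $\mathcal Q$ of non-zero polynomials over $\F$
such that for each $\rho$ and some $M=M(\rho)$,
$$
|b(s)Z(s,\xi)|\le M\Big(1+|\xi|+\sum_Q|Q(2\pi i\xi)|^{-1}\Big)^M
\qquad(|s|\le\rho,\ \xi\in\R^p).
$$
The sum is over those $Q\in\mathcal Q$ with $Q(2\pi i\xi)\ne0$.
\item Let $X=\R^p$ and $\xi\ne0$. If no $Q\in\mathcal Q$ vanishes at
$2\pi i\xi$, then $Z(s,\xi)$ is entire and vanishes at $s=0,-1,-2,\dots$\,.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{Decay}
Let $X=\R^p$ and $g=1$. Let $s$ be a sufficiently large real number,
transcendental over $\F$.
\begin{enumerate}[\rm(1)]
\item If $\K_s$ has finite volume, there is a set of finite volume outside
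which $Z(s,\xi)=O(|\xi|^{-N})$ for every $N$.
\item If $\K_s$ has infinite volume, then for some $M$ the set where
$|Z(s,\xi)|\ge|\xi|^{-M}$ has infinite volume.
\end{enumerate}
\end{Proposition}

Granting these, we prove the two remaining theorems.

\begin{proof}[Proof of Theorem \ref{Algebraic}]
We use induction on $p$, starting from the trivial case $p=0$. The
restrictions of $f$ to the faces of the octant satisfy the same
hypotheses. Take $q$ divisible by their integers $q$ and by the one in
Proposition \ref{Continuation}. We may assume that $g$ is a monomial.

Put $G(s,a):=\zeta(s;f_a,g_a)$ for $a\in[0,1]^p$. By Essouabri's
Hypothesis, $G$ is holomorphic with values in $C^\infty([0,1]^p)$ on a
\emph{single} half-plane $\re(s)>\sigma$. There, unfolding gives the twisted
Raabe formula
$$
\int_{[0,1]^p}G(s,a)\,\e(-\xi\cdot a)\,da=Z(s,\xi)\qquad(\xi\in\Z^p).
$$

Mahler \cite{14} showed that a non-zero integer polynomial of bounded
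degree and height at most $H$ has absolute value $\gg H^{-c}$ at $\pi$. For
$\xi\in\Z^p$, the number $Q(2\pi i\xi)$ is a polynomial in $\pi$ over the
number field $\F(i)$. Its degree and denominators are bounded, and its
height is polynomial in $|\xi|$. Taking the norm of this polynomial down
to $\Q$, we see that $Q(2\pi i\xi)$ is either zero or $\gg(1+|\xi|)^{-c'}$.
Hence
\begin{equation}\label{Polynomial}
b(s)Z(s,\xi)=O\big((1+|\xi|)^{M}\big)\qquad(\xi\in\Z^p)
\end{equation}
on any given disc, with $M$ depending on the disc.

As $G$ is not periodic in $a$, we remove its jumps with Bernoulli
polynomials. Fix $r$ and set
$$
J_i^\ell G:=\partial_{a_i}^\ell G\big|_{a_i=1}-\partial_{a_i}^\ell G\big|_{a_i=0},
\qquad
E_iG:=\sum_{\ell=0}^r\frac{B_{\ell+1}(a_i)}{(\ell+1)!}\,J_i^\ell G .
$$
The $E_i$ commute, and $J_i^\ell E_i=J_i^\ell$ for $\ell\le r$. Therefore
$\widetilde G:=\prod_i(1-E_i)G$ is annihilated by all these $J_i^\ell$. Its
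Fourier coefficients $A(s,\xi)$ are thus $O(|\xi|^{-r})$, locally uniformly
in $\re(s)>\sigma$.

On the other hand, $J_i^\ell G$ telescopes to minus the sum of
$\partial_i^\ell(gf^{-s})$ over the shifted lattice points of the face
$x_i=0$. Hence $G-\widetilde G$ is a finite combination, with coefficients
polynomial in $s$ and $a$, of series in fewer variables evaluated at
$s,s+1,\dots$\,. By induction $b(G-\widetilde G)$ is entire with values in
$C^\infty([0,1]^p)$. In particular its Fourier coefficients are bounded on
discs. So $bA$ is entire and satisfies \eqref{Polynomial}, with an exponent
$M\ge0$ that does not depend on $r$.

Apply Hadamard's three circles theorem to $bA$, with center $\sigma+2$ and
radii $1,\rho,\rho^2$. It gives $bA=O(|\xi|^{(M-r)/2})$ on the disc of radius
$\rho$. Given $n$, for large $r$ the Fourier series of $b\widetilde G$
therefore converges in $C^n$, uniformly on this disc. Since $\rho$ and $n$
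are arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AlmostAll}]
Let $\Lambda^*$ be the dual lattice. The twisted Raabe formula now reads
\begin{equation}\label{Raabe}
\int_{\R^p/\Lambda}\zeta_\Lambda(s,a)\,\e(-\xi\cdot a)\,da=Z(s,\xi)
\qquad(\xi\in\Lambda^*).
\end{equation}
We use Schmidt's theorem \cite{20}: for $p\ge2$, a Borel subset of $\R^p$
contains finitely or infinitely many points of almost every lattice,
according as its volume is finite or infinite. Call $s$ \emph{admissible}
if Proposition \ref{Decay} applies to it.

Suppose first that $\K_s$ has finite volume for all $s$ in a bounded set
$S$ of admissible numbers, of positive measure. For $Q\in\mathcal Q$ and
large $c$, the set where $|Q(2\pi i\xi)|<|\xi|^{-c}$ has finite volume.
Moreover, almost no lattice contains a non-zero $\xi$ with
$Q(2\pi i\xi)=0$. So for almost every $\Lambda$, Proposition
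\ref{Continuation}(3) applies to all non-zero $\xi\in\Lambda^*$, and the
subharmonic functions
$$
v_\xi(s):=\frac{\log|Z(s,\xi)|}{\log|\xi|}\qquad(\xi\in\Lambda^*,\ |\xi|\ge2)
$$
are uniformly bounded above on each disc. By Proposition \ref{Decay}(1)
and Fubini's theorem, for almost every $\Lambda$ we also have
$v_\xi(s)\to-\infty$ for almost all $s\in S$. Majorize $v_\xi$ by its Poisson
integral on an upper half-disc whose diameter contains $S$. Fatou's lemma
shows that $v_\xi\to-\infty$ uniformly on a small disc, and the three
circles theorem extends this to every disc. Hence
$\sum_{\xi\ne0}Z(s,\xi)\e(\xi\cdot a)$ converges with all its
$a$-derivatives, locally uniformly in $s\in\C$. By \eqref{Raabe} and
Proposition \ref{Continuation}, this proves what (a) asserts about
$\zeta_\Lambda$.

Suppose next that $\K_{s_0}$ has infinite volume for one admissible $s_0$.
By Proposition \ref{Decay}(2), for almost every $\Lambda$ we have
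$|Z(s_0,\xi)|\ge|\xi|^{-M}$ for infinitely many $\xi\in\Lambda^*$. Assume
that for such a $\Lambda$ there is a continuation with values in $L^1$. Fix
an integer $N>M$. Take $\rho$ so large that the derivatives of $f^{-s}$ of
order at most $3N$ are integrable for $\re(s)\ge s_0+\rho/2$. Let $c(s)$ be
a polynomial with $c(s_0)\ne0$ that clears the poles in $|s-s_0|\le\rho$.
By \eqref{Raabe}, $c(s)Z(s,\xi)$ is holomorphic on this disc and bounded
uniformly for $\xi\in\Lambda^*$. It is $O(|\xi|^{-3N})$ on one third of the
boundary circle. Jensen's inequality gives $Z(s_0,\xi)=O(|\xi|^{-N})$, a
contradiction. This proves what (b) asserts about $\zeta_\Lambda$.

The two conclusions are incompatible. So either $\K_s$ has finite volume
for all admissible $s$, or it has infinite volume for almost all of them.
\end{proof}

\section{Continuation and decay of twisted zeta integrals}

\noindent The proof of Proposition \ref{Continuation} combines the two
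classical approaches to complex powers. Resolution of singularities, as
in \cite{1}, locates the poles. Bernstein's dimension count \cite{2}
gives the bounds.

\begin{proof}[Proof of Proposition \ref{Continuation}]
For (1) and (2) we may take $X$ to be the octant, as $\R^p$ is a union of
$2^p$ octants.

(1) Fix $\xi$ and let $\ell(x):=\xi\cdot x$. By Hironaka's theorem there is
a smooth real projective modification of $\mathbb P^p$ with the following
property. Near each real point there are analytic coordinates $u$ in which
$f$, the $x_i$ and the Jacobian are Laurent monomials times units, and
either $\ell$ is analytic or $1/\ell$ is a non-constant monomial times a
unit. In the latter case we absorb the unit into a coordinate, so that
$\ell=\pm u^{-n}$ with $n\in\N_0^p$ and, say, $n_1>0$. In the former we put
$n=0$. A partition of unity expresses $Z(s,\xi)$ as a finite sum of
integrals
$$
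\int_{(0,\infty)^p}\chi(s,u)\,\e(\mp u^{-n})\prod_iu_i^{m_is+k_i}\,du ,
$$
where $m_i,k_i\in\Z$, and $\chi$ is entire in $s$ and smooth with compact
support in $u\in\R^p$. As $f$ is bounded below, $m_i\ge0$. If $m_i=0$, then
$f$, and hence $x$, is bounded near a general point of the face $u_i=0$,
so that $k_i\ge0$.

If $n\ne0$, then $\e(\mp u^{-n})$ is a constant multiple of
$u^nu_1\partial_{u_1}\e(\mp u^{-n})$. Repeated integration by parts therefore
raises the exponents of all $u_i$ with $n_i>0$ as far as we please, and
creates no poles. The exponential does not involve the other $u_i$.
Integration by parts in each of those with $m_i>0$ continues the integral
at the cost of simple poles in $m_i^{-1}\Z$. So any common multiple $q$ of
the non-zero $m_i$ will do for this $\xi$.

A modification as above over the function field of an irreducible variety
of parameters $\xi$ specializes, with the same multiplicities $m_i$,
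outside a proper subvariety. By Noetherian induction one $q$ serves for
all $\xi$.

(2) Consider the distributions $\partial^L(1_X\,gf^{-s-j})$ with $|L|\le n$
and $0\le j\le n$. There are $\gg n^{p+1}$ of them. Each is an
$\F[s]$-linear combination of the distributions
$$
\delta^{(L')}(x')\otimes 1_{x''\ge0}\,(x'')^{L''}f(0,x'')^{-s-2n}
\qquad\big(|L'|\le n,\ |L''|=O(n)\big),
$$
where $x=(x',x'')$ is any splitting of the variables and $\delta$ is the
Dirac distribution. There are only $O(n^p)$ of these. For large $n$ we get
a linear relation, whose Fourier transform is
\begin{equation}\label{Recurrence}
\sum_{j=0}^nc_j(s,2\pi i\xi)\,Z(s+j,\xi)=0\qquad(\re(s)\gg0),
\end{equation}
with polynomials $c_j$ over $\F$ that are not all zero.

Given $\xi$, choose $L$ of least order such that some
$(\partial^Lc_j)(s,2\pi i\xi)$ is a non-zero polynomial in $s$, the
derivative being taken in the last $p$ variables. Differentiating
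\eqref{Recurrence} shows that it holds at $\xi$ with $\partial^Lc_j$ in place
of $c_j$. After a shift of $s$ we obtain
$$
c(s)Z(s,\xi)=\sum_{j=1}^n\tilde c_j(s)\,Z(s+j,\xi).
$$
The polynomials $c$ and $\tilde c_j$ have bounded degrees, and
coefficients of polynomial growth in $\xi$. The leading coefficient of $c$
is $Q(2\pi i\xi)\ne0$, with $Q$ in a fixed finite set $\mathcal Q$. A bounded
number of iterations leads from $|s|\le\rho+1$ into the half-plane where
$Z$ is bounded. The denominators that occur have boundedly many zeros, so
some circle $|s|=\rho'\in[\rho,\rho+1]$ stays at distance $\gg1$ from all of
them. The required bound holds on this circle, and hence inside it by (1)
and the maximum principle.

(3) Let $\Omega$ be the open set of the $\xi$ in question. By (2) and
Vitali's theorem, $bZ$ is continuous on $\C\times\Omega$. For
$\phi\in C_c^\infty(\Omega)$ and all $s$,
$$
\int b(s)Z(s,\xi)\,\phi(\xi)\,d\xi=b(s)\int gf^{-s}\,\widehat\phi\,dx .
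$$
The last integral is entire. It vanishes when $gf^{-s}$ is a polynomial,
since $\phi=0$ near the origin. As $\phi$ is arbitrary, (3) follows.
\end{proof}

We turn to Proposition \ref{Decay}. Since $Z(s,-\xi)=\overline{Z(s,\xi)}$
and the coordinates can be permuted, it is enough to consider
$\xi=\lambda(\omega,1)$, with $\lambda\ge1$ and $\omega$ in a bounded box in
$\R^{p-1}$. Then
\begin{equation}\label{Radon}
Z(s,\xi)=\int_\R R(\omega,t)\,\e(-\lambda t)\,dt,\quad
R(\omega,t):=\int_{\R^{p-1}}f(x,t-\omega\cdot x)^{-s}\,dx .
\end{equation}
The decay of $Z$ is thus governed by the complex singularities of the
Radon transform $R$.

Following Nilsson \cite{18}, we call a multivalued holomorphic function on
the complement of a hypersurface $D(z)=0$ a \emph{Nilsson function} if its
branches span a finite-dimensional space and have moderate growth. This
means that on each simply connected semialgebraic set they are
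$O\big((1+|z|+|D(z)|^{-1})^M\big)$ for some $M$. Near a smooth piece $u=0$ of
the hypersurface, the Jordan form of the monodromy shows that each branch
is a finite sum
\begin{equation}\label{Local}
\sum_{\alpha,l}u^\alpha(\log u)^l\,h_{\alpha,l},
\end{equation}
with holomorphic $h_{\alpha,l}$ and with exponents $\alpha$ that are
incongruent modulo $\Z$.

\begin{lemma}\label{Nilsson}
If $s$ is large and transcendental over $\F$, there is a square-free real
polynomial $D(\omega,t)$ such that, on each component of the real set
$D\ne0$, $R$ is a branch of a Nilsson function on the complex set $D\ne0$.
\end{lemma}

\begin{proof}
Put $\tilde f:=f(x,t-\omega\cdot x)$. Regard $s$ as an indeterminate, and let
$$
\mathcal M:=\F(s)[x,\omega,t,1/\tilde f]\,\tilde f^{-s},\qquad
\mathcal N:=\mathcal M\Big/\sum_i\partial_{x_i}\mathcal M .
$$
In the Weyl algebra in $(\omega,t)$ over $\F(s)$, let $P_1,\dots,P_n$
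generate the annihilator of the class of $\tilde f^{-s}$ in $\mathcal N$. Each
$P_j\tilde f^{-s}$ is a sum of $x$-derivatives of elements of $\mathcal M$.
Give $s$ a real value, transcendental over $\F$ and so large that these
finitely many identities can be integrated over $x$. Then $P_jR=0$ for all
$j$.

This value of $s$ embeds $\F(s)$ in $\C$. After extension of scalars,
$\mathcal M$ is the direct image of a regular connection of rank one, and
$\mathcal N$ is a cohomology module of the direct image of $\mathcal M$ under a
projection. Regular holonomicity of algebraic $\mathcal D$-modules is
preserved by direct images \cite[Theorem 6.1.5]{10} and by passing to
submodules. So the system $P_1,\dots,P_n$ is regular holonomic. Outside a
hypersurface $D=0$, which we enlarge to make it real, it is an integrable
connection with regular singularities. Its distribution solutions there
are analytic, and are Nilsson functions by Deligne's theorem on moderate
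growth \cite[II.4.1]{5}.
\end{proof}

We fix such an $s$. Up to a null set, our box is a finite union of open
semialgebraic cells $U$ with the following properties. On $U$ the leading
coefficient and the discriminant of $D(\omega,\cdot)$ do not vanish, so that
its roots $\tau_j(\omega)$ are analytic, and the signs of $\im\tau_j$ and of
$\im(\tau_j-\tau_k)$ are constant.

\begin{lemma}\label{Strip}
On each cell $U$ there is a root $\tau_j$ with $\delta:=\im\tau_j>0$ such
that $R(\omega,\cdot)$ extends holomorphically to the strip
$|\im t|<\delta(\omega)$ for all $\omega\in U$, and to no wider strip for
almost all $\omega\in U$. We have $d_s(\omega,1)=\delta(\omega)$ almost
everywhere, and for some $M$,
\begin{equation}\label{Upper}
Z\big(s,\lambda(\omega,1)\big)\ll\dist(\omega,\partial U)^{-M}
\exp\big(-\pi\lambda\delta(\omega)\big)\qquad(\omega\in U,\ \lambda\ge1).
\end{equation}
\end{lemma}

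\begin{proof}
We first show that a real root $\tau(\omega)$ is not a singularity. For
$\phi\in C_c^\infty(U)$ consider
$$
\int R\big(\omega,\tau(\omega)+u\big)\phi(\omega)\,d\omega
=\iint f\big(x,u+\tau(\omega)-\omega\cdot x\big)^{-s}\phi(\omega)\,d\omega\,dx .
$$
This is a $C^\infty$ function of $u$. That is clear for the contribution of
bounded $x$. For large $x$, the operator $\partial_u$ acts on the power of
$f$ as the vector field $|\nabla\tau-x|^{-2}(\nabla\tau-x)\cdot\nabla_\omega$.
This field is bounded with all its $\omega$-derivatives, and can be moved
onto $\phi$. Now expand $R$ by \eqref{Local} on each side of $u=0$. Since
$\phi$ is arbitrary, both expansions must reduce to the same power series
in $u$. So $R$ is analytic on $U\times\R$.

Let $0=h_0<h_1<\dots<h_k$ be zero and the distinct positive imaginary
parts of the roots. Suppose $R(\omega,\cdot)$ extends to $|\im t|<h_j(\omega)$
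for all $\omega\in U$, as it does for $j=1$. By \eqref{Local}, its
holomorphy at the roots on the boundary of this strip is expressed locally
by the vanishing of analytic functions of $\omega$. So it holds on all of
$U$ or only on a null set. The second case occurs for some $j$. Otherwise
$R(\omega,\cdot)$ would be entire of moderate growth, hence a polynomial,
whereas it is positive and integrable. We take $\delta:=h_j$ for the first
such $j$.

Put $\Theta:=1+\sum|\tau_i|$. For $0<h<\delta$ we may replace $\R$ in
\eqref{Radon} by the path with vertices
\begin{equation}\label{Path}
-\Theta-i\infty,\quad-\Theta-ih,\quad\Theta-ih,\quad\Theta-i\infty .
\end{equation}
To justify turning the two tails, insert factors $\exp(\mp\epsilon t)$ on
them, use moderate growth, and let $\epsilon\to0$. It follows that
$d_s(\omega,1)\ge\delta(\omega)$. Fourier inversion gives the opposite
inequality wherever the strip is maximal. Finally, take
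$h=\frac12(h_{j-1}+h_j)\ge\frac12\delta$. On the path, $|D|$ is then bounded
below by a positive continuous semialgebraic function of $\omega$. Moderate
growth and \L ojasiewicz's inequality give \eqref{Upper}.
\end{proof}

We also need a lower bound for $Z$ when $\lambda\delta$ is about $1$. The
difficulty is that several singularities may then merge or cancel. It is
enough to overcome it along arcs.

\begin{lemma}\label{Arc}
Let $\omega(u)$, $0<u<u_0$, be an arc in $U$ given by algebraic functions
holomorphic at $u=0$. Suppose that $\delta(\omega(u))\sim\delta_0u^a$, with
$\delta_0>0$ and $a\ge1$ an integer, and that the strip of Lemma
\ref{Strip} is maximal for some arbitrarily small $u$. Then for some $M$
the inequality
$$
\big|Z\big(s,\mu u^{-a}(\omega(u),1)\big)\big|\ge u^M
$$
holds on a subset of $(0,u_0)\times[1,2]$ of infinite measure for
$du\,d\mu/u$.
\end{lemma}

\begin{proof}
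Replacing $u$ by a power of $u$, we may assume that the roots
$\tau_j(\omega(u))$ are meromorphic at $u=0$. Those with $\im\tau_j=O(u^a)$
have the form
$$
\tau_j=\theta(u)+u^a\big(z_j+O(u)\big),
$$
where $\theta$ is a real Laurent polynomial with exponents less than $a$.
Let $\theta_1,\dots,\theta_n$ be the distinct $\theta$ that occur. Their mutual
distances are $\gg u^{a-1}$, and so are the distances of the remaining
roots from the real axis. Choose $H>\max|z_j|$, and $0<h<\delta_0$ different
from all the $|\im z_j|$. Note that $H>\delta_0$. Let $\Gamma$ be the path with
vertices $-H-i\infty$, $-H-ih$, $H-ih$, $H-i\infty$. Put
$$
R_k(u,z):=R\big(\omega(u),\theta_k(u)+u^az\big)\qquad(1\le k\le n),
$$
continued along $\Gamma$ from its horizontal side.

For $z$ near $\Gamma$ and complex $u$ with $0<|u|<c/(1+|z|)$, the argument of
$R$ avoids $D=0$. The monodromy around $u=0$ therefore gives a
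decomposition \eqref{Local} of $R_k$ on this whole region. Its coefficients
$h_{\alpha,l}(u,z)$ are combinations of branches of $R_k$, powers of $u$ and
powers of $\log u$, so they are bounded by a power of $(1+|z|)/|u|$. After
lowering the $\alpha$ by integers, they are holomorphic at $u=0$. Expanding
them in $u$ and using Cauchy's estimates, we get for each $N$
\begin{equation}\label{Expand}
R_k(u,z)=\sum_{\re\alpha\le N,\ l}u^\alpha(\log u)^l\,\phi_{k,\alpha,l}(z)
+O\big(u^N(1+|z|)^{M_N}\big),
\end{equation}
for small $u>0$ and $z\in\Gamma$ with $|\im z|\le u^{-1/2}$. The sum is finite,
and the $\phi_{k,\alpha,l}$ are holomorphic near $\Gamma$ and of polynomial
growth.

Let $\lambda=\mu u^{-a}$. Start from the path \eqref{Path} at depth $hu^a$, and
push its horizontal side down to $\im t=-u^{a-1/2}$, leaving it hanging on
the paths $\theta_k+u^a\Gamma$. No root is crossed. By moderate growth, the
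parts at depth $u^{a-1/2}$ or more contribute $O(u^N)$ for every $N$. So
\eqref{Expand} gives
\begin{equation}\label{Asymptotic}
u^{-a}Z=\sum_{k}\e\big(-\mu u^{-a}\theta_k(u)\big)
\sum_{\re\alpha\le N,\ l}u^\alpha(\log u)^l\,\Phi_{k,\alpha,l}(\mu)+O(u^N),
\end{equation}
where $\Phi_{k,\alpha,l}(\mu):=\int_\Gamma\phi_{k,\alpha,l}(z)\e(-\mu z)\,dz$ is
analytic for $\mu>0$.

We claim that the $\Phi_{k,\alpha,l}$ do not all vanish identically. Suppose
they do. For $\phi=\phi_{k,\alpha,l}$ and $w\notin\Gamma$ consider
$$
I(w):=\frac1{2\pi i}\int_\Gamma\phi(z)\,\frac{\e(w-z)}{z-w}\,dz .
$$
For $\im w>0$ this equals
$\int_1^\infty\e(\mu w)\Phi_{k,\alpha,l}(\mu)\,d\mu=0$. So $I$ vanishes outside
the half-strip bounded by $\Gamma$. By the jump formula, $\pm I$ extends $\phi$
holomorphically to the inside. Now the Taylor series in $u$ of the
$h_{\alpha,l}$ converge, for small $u$, uniformly along the boundary of the
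rectangle $|\re z|\le H$, $-H\le\im z\le-h$, since this boundary contains no
$z_j$. By the maximum principle they converge inside it. Hence every
$R_k(u,\cdot)$ is holomorphic in the rectangle, for all small $u$. As
$H>\delta_0$ and $R$ is real on $\R$, this contradicts the maximality of the
strip, and proves the claim.

Among the non-zero $\Phi_{k,\alpha,l}$, keep those with least real part
$\alpha_0$ of $\alpha$, and among these the ones with largest $l=l_0$. Then
\eqref{Asymptotic} becomes
\begin{align*}
Z&=u^{a+\alpha_0}(\log u)^{l_0}\big(P(u,\mu)+o(1)\big),\\
P(u,\mu)&:=\sum_{k,\beta}\e\big(-\mu u^{-a}\theta_k(u)\big)\,u^{i\beta}\,
\Phi_{k,\alpha_0+i\beta,l_0}(\mu).
\end{align*}
Average $|P|^2$ over $\mu\in[1,2]$ and $\log u\in[-Y,\log u_0]$, and let
$Y\to\infty$. The cross terms with different $k$ disappear by the
Riemann--Lebesgue lemma, and the other cross terms by the averaging in
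$\log u$. The limit is $\sum\int_1^2|\Phi|^2d\mu>0$. Since $P$ is bounded,
$|P|$ exceeds a positive constant on a set of infinite measure for
$du\,d\mu/u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Decay}]
By Lemma \ref{Strip}, the part of $\K_s$ on the rays through $U\times\{1\}$
has volume $\frac1p\int_U\delta^{-p}d\omega$. By resolution of singularities,
$U$ is covered up to a null set by finitely many injective charts
$\omega(u_1,\dots,u_{p-1})$, $0<u_j<u_0$. They are algebraic and analytic on
the closed cube, and in them $\delta$ and the Jacobian are units times
$\prod u_j^{a_j}$ and $\prod u_j^{b_j}$, with $a_j\in\Z$ and $b_j\in\N_0$. The
integral is finite if and only if $b_j-pa_j>-1$ for all $j$ and all charts.

If it is finite, then so is $\int_U\delta^{-p-\epsilon}d\omega$ for some
$\epsilon>0$. The set of $\lambda(\omega,1)$ with
$$
\lambda\le\delta(\omega)^{-1-\epsilon/p}\qquad\text{or}\qquad
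\dist(\omega,\partial U)\le\lambda^{-p-1}
$$
then has finite volume. Outside it $\lambda\delta\ge\lambda^{\epsilon/(p+\epsilon)}$,
and \eqref{Upper} proves (1).

If it is infinite, we may assume that $b_1-pa_1\le-1$ in some chart, so
that $a_1\ge1$. Write $u=u_1$, and let $v=(u_2,\dots,u_{p-1})$ range over a
compact box in the open cube. By Fubini's theorem, Lemma \ref{Arc} applies
to $u\mapsto\omega(u,v)$ for almost all $v$. One exponent $M$ serves for a set
of $v$ of positive measure. The map
$$
(u,v,\mu)\mapsto\xi=\mu u^{-a_1}\big(\omega(u,v),1\big)
$$
is injective, with Jacobian $\gg u^{b_1-pa_1}\gg1/u$ and with
$|\xi|\asymp u^{-a_1}$. This proves (2).
\end{proof}

It remains to find the singularities of $R$ when $p=2$.

\begin{proof}[Proof of Corollary \ref{Plane}]
By Theorem \ref{AlmostAll} we may assume that $\e(s)$ is transcendental. As
$\delta$ is now a semialgebraic function of one variable,
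$\int\delta^{-2}d\omega$ diverges at $\omega_0$ exactly when
\begin{equation}\label{Half}
\delta(\omega)=O\big(|\omega-\omega_0|^{1/2}\big)
\quad\text{on one side of }\omega_0 .
\end{equation}

Exclude finitely many $\omega$. Then the leading coefficient in $x$ of
$f(x,t-\omega x)$ does not depend on $t$. Also, a line $y+\omega x=t$ that
touches the reduced curve $f=0$ at a smooth point is an ordinary tangent,
and is transversal to the curve elsewhere. For real $t$ the roots $x$ are
not real. Label them \emph{upper} or \emph{lower} according to their
half-plane. Take the widest strip $|\im t|<h$ over which this labelling
extends to a locally constant function on the curve. Over some boundary
point $\tau$ of the strip an upper and a lower root meet. We call this a
\emph{pinch}. Deforming the path of integration in \eqref{Radon} so that it
stays between the two kinds of roots, we see that $\delta\ge h=|\im\tau|$.

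Equality holds if the pinch is at a smooth point of the curve. Indeed, let
$\nu$ be the multiplicity in $f$ of the component through that point. Each
passage of the path between the two colliding roots contributes
$\pm\e(ns)\,c\,(t-\tau)^{1/2-\nu s}(1+o(1))$, with $n\in\Z$ and a fixed
$c\ne0$, while the rest of the integral stays bounded. The signs add up to
$\pm1$. Since $\e(s)$ is transcendental, $R$ is unbounded as $t\to\tau$.

If $\im\tau\to0$ as $\omega\to\omega_0$, the pinch tends to infinity in
$\C^2$. For a finite limit point would lie on a real line $y+\omega_0x=t_0$,
and so would have non-real $x$-coordinate. By Rouch\'e's theorem, all roots
near it would then carry the same label. In particular the pinch is
eventually at a smooth point, and \eqref{Half} is equivalent to the same
bound for $\im\tau$. Moreover, the lines $y+\omega_0x=t$ then have an
asymptotic direction of the curve. The vertical direction is not
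asymptotic, so this argument, with $x$ and $y$ interchanged, shows that
$\K_s$ has finite volume near the direction $(1,0)$. A real shear
$y\mapsto y+\omega_0x$ does not affect \eqref{Branch}, and lets us take
$\omega_0=0$.

A non-constant branch with horizontal asymptotic direction is a Puiseux
series $\varphi$ with some constant term $\beta$ and leading non-constant
term $cx^\gamma$, where $\gamma<1$. For it, \eqref{Branch} diverges if and
only if
\begin{equation}\label{Thin}
\im\varphi(x)=O\big(|x|^{(\gamma-1)/2}\big)\qquad(x\text{ real}).
\end{equation}

Suppose $\im\tau=O(|\omega|^{1/2})$. The pinch moves to infinity along such a
branch, with $x$ complex, and
$$
\varphi'(x)=-\omega,\qquad\tau=\varphi(x)+\omega x,\qquad
d\tau/d\omega=x,\qquad|\omega|\asymp|x|^{\gamma-1}.
$$
If $\gamma\le-1$, then $\tau\to\beta$, so $\beta$ is real and \eqref{Thin}
holds. If $\gamma>-1$, differentiating the Puiseux series of $\im\tau$ gives
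$\im x=O(|\omega|^{-1/2})=o(|x|)$. Taylor's formula at $x$ then gives
$$
\varphi(\re x)+\omega\re x-\tau=O\big(|x|^{\gamma-2}/|\omega|\big)=O(1/|x|),
$$
and \eqref{Thin} follows on taking imaginary parts.

Conversely, suppose \eqref{Branch} diverges for a branch $\varphi$, say over
$x\gg0$. Then $\im\varphi\to0$. So its slope is real and can be sheared to
$0$, $\beta$ is real, and \eqref{Thin} holds. We rescale the equation
$\varphi(x)+\omega x=t$ as $\omega\to0$.

If $c$ is real, choose the sign of $\omega$ so that $\re\varphi'(x_1)=-\omega$
has a large positive solution $x_1$. Put $\epsilon:=|\im\varphi(x_1)|$, which
is both $o(x_1^\gamma)$ and $O(|\omega|^{1/2})$. In the variables given by
$$
x=x_1+\big(\epsilon/|\varphi''(x_1)|\big)^{1/2}X,\qquad
t=\re\varphi(x_1)+\omega x_1+\epsilon T,
$$
the equation tends to $\pm\frac12X^2\pm i=T$. For real $T$ this has an upper
and a lower root.

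If $c$ is not real, \eqref{Thin} forces $\gamma\le-1$. Put
$\epsilon:=|\omega|^{\gamma/(\gamma-1)}\le|\omega|^{1/2}$. In the variables given by
$x=|\omega|^{1/(\gamma-1)}X$ and $t=\beta+\epsilon T$, the equation tends to
$cX^\gamma\pm X=T$ on the Riemann surface of $\log X$, the sign being that of
$\omega$. As $T\to+\infty$ or $-\infty$ it has small roots with arguments near
$(k\pi-\arg c)/\gamma$, $k\in\Z$, and these are not all multiples of $\pi$. For
large real $\pm T>0$ it also has a root near $X=\pm T$, whose imaginary part
has the sign of $\mp\im c$. So for one sign of $\omega$ there are again both
an upper and a lower root.

In either case, join these two roots by a path in the limit curve, which
is connected. For small $\omega$ a nearby path on the curve $f=0$ joins an
upper to a lower root, and lies over $|\im t|=O(\epsilon)$. The labelling
cannot extend that far. Hence $\im\tau=O(|\omega|^{1/2})$, which gives
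\eqref{Half}.
\end{proof}

\end{document}
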